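\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sqr}{sqr}

\begin{document}
\title[Noncrossing inversions and the cluster complex]{Noncrossing inversions, the Euler form and the cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biane and Josuat-Verg\`es used the Bruhat order to define two orders on the noncrossing partitions of a finite Coxeter group, and proved that their intervals are counted by faces of the cluster complex. We give a short uniform proof of this theorem and of the underlying bijection between noncrossing partitions and clusters. It uses only linear algebra, textbook facts on root systems and Carter's lemma. The proof is bijective for both orders and for every standard Coxeter element, and Chapoton's $F=M$ identity follows from it.
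\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group of rank $n$ and let $c$ be a standard Coxeter element. The noncrossing partitions are the elements lying below $c$ in the absolute order \cite{bessis,bradywatt}. Along a cover relation of this order, the Coxeter length either increases or decreases. The covers of the first kind generate an order $\sqsubset$, and those of the second kind an order $\ll$. These orders, which extend constructions of \cite{josuat} and \cite{belinschinica}, are due to Biane and Josuat-Verg\`es \cite{BJV}. Their main result relates them to the cluster complex \cite{fominzelevinsky,reading} and has three parts. An explicit map $\Psi$, defined by inversions, is a bijection from noncrossing partitions with full support to positive clusters. This map extends to a bijection from intervals for $\ll$ to positive faces. Finally, there are as many intervals of height $k$ for $\sqsubset$ as faces with $n-k$ vertices. The purpose of this paper is to give a simpler proof of all three statements, which are gathered in Theorem~\ref{main}.

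Several bijections between clusters and noncrossing partitions are known. Reading's \cite{reading} goes through sortable elements, and is given a geometric form in \cite{cambrian}. That of Athanasiadis, Brady, McCammond and Watt \cite{ABMW}, which $\Psi$ generalizes, requires $c$ to be bipartite and builds on the triangulations of \cite{bradywatt2}. Ingalls and Thomas \cite{ingallsthomas} use representations of quivers, and Stump, Thomas and Williams \cite{cataland} use subword complexes and the Cambrian recurrence. Recently Defant and Williams \cite{defantwilliams} related the two enumerations by a reciprocity in the Hecke algebra. The proof in \cite{BJV} takes three substantial results from this theory: a noncrossing partition is a standard Coxeter element of its parabolic subgroup \cite{reading,bradywatt2}, a positive cluster can be ordered so as to factor $c$ \cite{CLS}, and the $h$-vector of the cluster complex is given by the Narayana numbers \cite{ABMW}. It then works with the simple systems of parabolic subgroups, and distinguishes cases according to supports.

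We assume none of these results, and we never need to find the simple system of a subgroup. For a noncrossing partition $v$, let $D(v)$ be the set of positive roots labelling the edges of the Hasse diagram along which the length decreases when one leaves $v$. Let $R(v)\subset D(v)$ correspond to the edges going down in the absolute order. We prove that the Boolean intervals $[R(v),D(v)]$ partition the positive cluster complex. The argument has two steps. First, the Euler form satisfies four inequalities, since the failure of any of them would produce a cycle of length three or four in a total order on the roots (Lemma~\ref{signs}). Second, one recovers $v$ from a face by going through its roots in decreasing order, and multiplying by a reflection whenever this increases the length (Theorem~\ref{partition}). The three bijections are read off from this partition. The one for $\sqsubset$ is valid for every $c$, whereas \cite{BJV} gives a bijection for bipartite $c$ and a counting argument in general.

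Our tools are not new, and we prove what we use of them. The Euler form is the Wall form of $c$ \cite{wall,bradywatt0}. It appears in \cite{bradywatt2,ABMW} through an operator $\mu$, and in \cite{readingspeyer} for arbitrary $c$. Its sign rule (Lemma~\ref{order}) is \cite[Theorem~3.7]{bradywatt2} in the bipartite case, and expresses the directedness of the representations of a Dynkin quiver. The description of $\Psi$ by the ``noncrossing inversions'' $D(v)$ is taken from Bergeron, Gagnon, Spink and Tewari \cite{BGST}, who use the theorem of \cite{BJV} as an input. For bipartite $c$, the first two inequalities of Lemma~\ref{signs} are essentially in \cite[Section~3]{ABMW}, where they are derived from simple systems. The same paper splits a face into left and right vertices, as we do, and obtains a partition into Boolean intervals from a shelling. What we contribute is the direct route from the sign rule to the theorem.

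The plan is the following. Section~\ref{sec_groups} introduces the Euler form and the total order. Section~\ref{sec_nc} contains the four inequalities. Sections~\ref{sec_orders} and~\ref{sec_cluster} translate the two orders and the cluster complex into this language. The theorem is proved in Section~\ref{sec_bij}, and Section~\ref{sec_chapoton} gives an application to Chapoton triangles.

\section{Finite reflection groups}\label{sec_groups}

\subsection{Roots and inversions}\label{sec_basic}

We refer to \cite[Chapter~1]{humphreys} for background. The group $W$ acts on a Euclidean space $V$ with basis the simple roots $\alpha_1,\dots,\alpha_n$. Every root is normalized by $\langle\beta,\beta\rangle=2$, so that its reflection is $t_\beta(x)=x-\langle x,\beta\rangle\beta$. We write $s_i=t_{\alpha_i}$ and number the simple roots so that $c=s_1\cdots s_n$. The coefficient of $\alpha_i$ in a vector $x$ is $[x]_i$, and $\Pi$ is the set of positive roots.

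An \emph{inversion} of $w\in W$ is a root $\beta\in\Pi$ with $w\beta<0$. Equivalently $\ell(wt_\beta)<\ell(w)$, that is, $wt_\beta$ is below $w$ in the Bruhat order. Let $\Mov(w)$ be the image of $1-w$. A simple reflection $s_i$ lies outside the support $\supp(w)$ if and only if $[\,\cdot\,]_i$ vanishes on $\Mov(w)$. In this case $[w\beta]_i=[\beta]_i$ for all $\beta$, so that $[\,\cdot\,]_i$ also vanishes on the inversions of $w$.

Let $\rk(w)$ be the least number of reflections with product $w$. A factorization with this number of reflections is \emph{minimal}. Carter's lemma (\cite[Lemma~2]{carter}, \cite[Proposition~2.2]{bradywatt}) states that
\[
  \rk(w)=\dim\Mov(w).
\]
Hence the roots of a minimal factorization of $w$ form a basis of $\Mov(w)$. The \emph{absolute order} is given by $v\leq w$ if $\rk(w)=\rk(v)+\rk(v^{-1}w)$, and $\lessdot$ denotes its cover relation.

\begin{defi}
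Let $R(w)$ be the set of inversions of $w$ lying in $\Mov(w)$, and let $L(w)=R(w^{-1})=-wR(w)$.
\end{defi}

The roots in $\Mov(w)$ form a root system, with positive system $\Pi\cap\Mov(w)$. Its reflection group $\Gamma(w)$ contains $w$. The sets $R(w)$ and $L(w)$ correspond to the right and left inversions of $w$ in $\Gamma(w)$, so their cardinality is the length of $w$ in this group. In particular
\begin{equation}\label{atleast}
  \#R(w)\geq\rk(w).
\end{equation}

\subsection{The Euler form}

Consider a bilinear form $E$ on $V$ such that
\begin{equation}\label{sym}
  E(x,y)+E(y,x)=\langle x,y\rangle .
\end{equation}
Then $E(x,x)>0$ for $x\neq0$, and $E(\beta,\beta)=1$ for every root. A sequence of roots $(\gamma_1,\dots,\gamma_k)$ is \emph{triangular} if $E(\gamma_i,\gamma_j)=0$ whenever $i<j$. An ordered basis of $V$ made of roots is triangular for exactly one form satisfying \eqref{sym}.

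\begin{lemm}\label{wall}
Let $(\gamma_1,\dots,\gamma_k)$ be triangular and $v=t_{\gamma_1}\cdots t_{\gamma_k}$. Then the $\gamma_i$ form a basis of $\Mov(v)$, and
\begin{equation}\label{walleq}
  E(x-vx,a)=\langle x,a\rangle\qquad\text{for } x\in V,\ a\in\Mov(v).
\end{equation}
\end{lemm}

\begin{proof}
The $\gamma_i$ are independent, as the matrix $E(\gamma_i,\gamma_j)$ is unitriangular. Put $\lambda_i=\langle t_{\gamma_{i+1}}\cdots t_{\gamma_k}x,\gamma_i\rangle$. Applying the reflections one at a time gives $t_{\gamma_{i+1}}\cdots t_{\gamma_k}x=x-\sum_{j>i}\lambda_j\gamma_j$. Thus $x-vx=\sum_j\lambda_j\gamma_j$ and
\[
  \langle x,\gamma_i\rangle=\lambda_i+\sum_{j>i}\lambda_j\langle\gamma_j,\gamma_i\rangle=E(x-vx,\gamma_i).
\]
So $1-v$ maps $V$ into the span of the $\gamma_i$ and is injective on this span.
\end{proof}

From now on $E=E_c$ is the \emph{Euler form}, for which $(\alpha_1,\dots,\alpha_n)$ is triangular. By definition
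\begin{equation}\label{ends}
  E(\alpha_1,y)=[y]_1,\qquad E(y,\alpha_n)=[y]_n .
\end{equation}
By the lemma, $1-c$ is invertible and
\begin{equation}\label{euler}
  E(x,y)=\langle(1-c)^{-1}x,y\rangle .
\end{equation}
The inversions of $c$ are the roots $q_i=s_n\cdots s_{i+1}\alpha_i$. For $v=c$, the proof of the lemma gives $[x-cx]_i=\lambda_i=\langle x,q_i\rangle=E(x-cx,q_i)$. Therefore
\begin{equation}\label{coord}
  R(c)=\{q_1,\dots,q_n\},\qquad E(y,q_i)=[y]_i\quad\text{for } y\in V.
\end{equation}

\subsection{A total order on positive roots}

Read the indices of $s_i$, $\alpha_i$ and $[\,\cdot\,]_i$ modulo $n$. For $m\geq0$, put $g_m=s_m\cdots s_2s_1$ and $c_m=g_mcg_m^{-1}=s_{m+1}\cdots s_{m+n}$. Let $\beta\in\Pi$. The sum of the $c$-orbit of $\beta$ is fixed by $c$, hence is zero, so this orbit contains a negative root. As $g_{jn}=c^{-j}$, there is a least $m=m(\beta)$ with $g_m\beta<0$. Then $g_{m-1}\beta=\alpha_m$, so that $m(\beta)$ determines $\beta$. We write $\beta\prec\gamma$ if $m(\beta)<m(\gamma)$.

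\begin{lemm}\label{order}
If $\beta\prec\gamma$ then $E(\beta,\gamma)\geq0\geq E(\gamma,\beta)$. Consequently, for all $\beta,\gamma\in\Pi$,
\[
  E(\beta,\gamma)>0\ \Longrightarrow\ \beta\preceq\gamma,
  \qquad
  E(\beta,\gamma)<0\ \Longrightarrow\ \gamma\prec\beta .
\]
\end{lemm}

\begin{proof}
By \eqref{euler} we have $E(x,y)=E_{c_j}(g_jx,g_jy)$ for all $j$. Let $m=m(\beta)$. Since $s_m$ is the first letter of $c_{m-1}$ and the last letter of $c_m$, \eqref{ends} gives
\begin{equation}\label{rotate}
  E(\beta,\gamma)=[g_{m-1}\gamma]_m,\qquad E(\gamma,\beta)=-[g_m\gamma]_m .
\end{equation}
Both $g_{m-1}\gamma$ and $g_m\gamma$ are positive roots.
\end{proof}

\section{Noncrossing partitions}\label{sec_nc}

\subsection{Factorizations}

Let $NC=\{v\in W:v\leq c\}$. The Kreweras complement $K(v)=v^{-1}c$ is a permutation of $NC$. The next proposition is well known, see \cite{bradywatt0,bradywatt2}.

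\begin{prop}\label{factor}
A sequence of roots gives a minimal factorization of an element of $NC$ if and only if it is triangular. For $v,w\in NC$, one has $v\leq w$ if and only if $\Mov(v)\subset\Mov(w)$. In particular $v$ is determined by $\Mov(v)$.
\end{prop}

\begin{proof}
A minimal factorization of $v\leq c$ extends to one of $c$, whose roots form a basis of $V$. By Lemma~\ref{wall}, the form making this basis triangular is given by \eqref{euler}, so it is $E$. Likewise, $v\leq w$ implies $\Mov(v)\subset\Mov(w)$.

Conversely, let $v$ and $w$ be products over triangular sequences, with $\Mov(v)\subset\Mov(w)$. These factorizations are minimal by Lemma~\ref{wall}. By \eqref{walleq}, each vector $y$ in the image of $v-w$ lies in $\Mov(w)$ and satisfies $E(y,\Mov(v))=0$. This image therefore meets $\Mov(v)$ trivially, and $\rk(v^{-1}w)\leq\rk(w)-\rk(v)$. So $v\leq w$. The case $w=c$ shows that $v\in NC$.
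\end{proof}

For $v\in NC$, put $B(v)=\{b\in V:E(\Mov(v),b)=0\}$, a complement of $\Mov(v)$ in $V$. By \eqref{sym} and \eqref{walleq}, and since $x-vx\in\Mov(v)$, we have for all $x\in V$
\begin{equation}\label{two}
  E(vx,a)=-E(a,x)\quad\text{if } a\in\Mov(v),\qquad
  E(vx,b)=E(x,b)\quad\text{if } b\in B(v).
\end{equation}
If $v\leq w$ in $NC$, Proposition~\ref{factor} shows that $v^{-1}w\in NC$ and $\Mov(v^{-1}w)=\Mov(w)\cap B(v)$. In particular $B(v)=\Mov(K(v))$. It also shows that $vt_\beta$ covers $v$ in $NC$ exactly when $\beta\in B(v)$, and is covered by $v$ exactly when $\beta\in\Mov(v)$.

\begin{defi}
A set $F\subset\Pi$ is \emph{rigid} if $E(\beta,\gamma)\geq0$ for all $\beta,\gamma\in F$.
\end{defi}

By Lemma~\ref{order}, a rigid set $F$ listed in decreasing order is a triangular sequence. So $F$ is linearly independent, and there is a unique $t_F\in NC$ such that $\Mov(t_F)$ is the span of $F$. It is the product of the reflections of $F$ in any triangular order.

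\subsection{Noncrossing inversions}

\begin{defi}
For $v\in NC$, let $U(v)$ be the set of inversions of $v$ lying in $B(v)$, and let $D(v)=R(v)\sqcup U(v)$.
\end{defi}

The following lemma is the heart of the proof.

\begin{lemm}\label{signs}
Let $v\in NC$. With $\gamma$ ranging over $R(v)$, $\delta$ over $U(v)$ and $\beta$ over $\Pi$, we have:
\begin{itemize}
\item[(a)] $E(\beta,\gamma)\geq0$ if $\beta\in\Mov(v)$,
\item[(b)] $E(\delta,\beta)\geq0$ if $\beta\in B(v)$,
\item[(c)] $E(\beta,\delta)\leq0$ if $\beta\in vB(v)$,
\item[(d)] $E(\delta,\gamma)\geq0$.
\end{itemize}
\end{lemm}

\begin{proof}
The roots $\gamma'=-v\gamma$ and $\delta'=-v\delta$ are positive. By \eqref{two}, $E(\gamma',\gamma)=1$ and $E(\delta',\delta)=-1$, so Lemma~\ref{order} gives
\[
  \gamma'\preceq\gamma,\qquad\delta\prec\delta'.
\]
Note that $E(vB(v),\Mov(v))=0$, again by \eqref{two}. In each case we assume that the inequality fails, and obtain a cycle from Lemma~\ref{order}.

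(a) We have $E(\gamma',\beta)=E(\beta,\gamma)<0$, so $\gamma\prec\beta\prec\gamma'\preceq\gamma$.

(b) We have $-E(\delta',\beta)=E(\delta,\beta)<0$, so $\delta'\preceq\beta\prec\delta\prec\delta'$.

(c) As $\delta+\delta'\in\Mov(v)$, we have $-E(\beta,\delta')=E(\beta,\delta)>0$, so $\delta'\prec\beta\preceq\delta\prec\delta'$.

(d) As $E(\gamma,\delta)=E(\delta',\gamma')=0$ and $\langle\gamma',\delta'\rangle=\langle\gamma,\delta\rangle$, we have $E(\gamma',\delta')=E(\delta,\gamma)<0$, so $\gamma\prec\delta\prec\delta'\prec\gamma'\preceq\gamma$.
\end{proof}

\begin{coro}\label{rigid}
The set $D(v)$ is rigid, and $R(v)$ is a basis of $\Mov(v)$. Thus $\#R(v)=\#L(v)=\rk(v)$ and $v=t_{R(v)}$.
\end{coro}

\begin{proof}
Rigidity follows from (a), (b), (d) and $E(\Mov(v),B(v))=0$. So $R(v)$ is independent, and it is a basis by \eqref{atleast}.
\end{proof}

\begin{rema}
Since $v$ has length $\rk(v)$ in $\Gamma(v)$, it is a standard Coxeter element of this group. This fact, an input in \cite{BJV}, is a by-product here.
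\end{rema}

\subsection{The Kreweras complement}

\begin{lemm}\label{krew}
Let $v\leq w$ in $NC$ and $u=v^{-1}w$. Then $R(w)\cap\Mov(u)\subset R(u)$, and $q\mapsto-uq$ is a bijection from $R(u)\setminus R(w)$ to $U(v)\cap\Mov(u)$.
\end{lemm}

\begin{proof}
If $q\in R(w)\cap\Mov(u)$, then $E(uq,q)=-1$ by \eqref{two}, so $uq<0$ by Lemma~\ref{signs}(a) for $w$. This is the first claim. Now let $q$ be any root in $\Mov(u)$. Since $v(-uq)=-wq$, we have $-uq\in U(v)$ if and only if $uq<0$ and $wq>0$. These conditions force $q>0$, since otherwise $-q$ would contradict the first claim. So they say that $q\in R(u)\setminus R(w)$.
\end{proof}

\begin{defi}
For $v\in NC$, let $C(v)=D(v)\cup\{-\alpha_i:s_i\notin\supp(v)\}$.
\end{defi}

By \eqref{coord}, $q_i\in B(v)$ if and only if $s_i\notin\supp(v)$. Lemma~\ref{krew} with $w=c$ therefore gives a bijection
\begin{equation}\label{theta}
  \theta_v:R(K(v))\longrightarrow C(v)\setminus R(v),\qquad
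  \theta_v(q)=\begin{cases}-\alpha_i&\text{if } q=q_i,\\ -K(v)q&\text{if } q\notin R(c).\end{cases}
\end{equation}
Hence $\#C(v)=\rk(v)+\rk(K(v))=n$. If $v$ has full support, the first case does not occur and $C(v)=R(v)\cup L(K(v))$.

\section{The two order relations}\label{sec_orders}

A cover $u\lessdot ut_\beta$, with $\beta\in\Pi$, is \emph{of type} $\sqsubset$ if it goes up in the Bruhat order, that is if $u\beta>0$. Otherwise it is of type $\ll$. The orders $\sqsubset$ and $\ll$ are the reflexive and transitive closures of these two kinds of covers. The \emph{height} of an interval is the difference of the ranks of its ends.

\begin{lemm}\label{types}
Let $v\in NC$ and let $u\lessdot ut_\beta$ be a cover in $NC$. If $\beta\in R(v)$ and $u\leq v$, it is of type $\sqsubset$. If $\beta\in U(v)$ and $u\geq v$, it is of type $\ll$.
\end{lemm}

\begin{proof}
We have $E(u\beta,\beta)=1$ by \eqref{two}. In the first case $u\beta\in\Mov(v)$, so $u\beta>0$ by Lemma~\ref{signs}(a). In the second case $\Mov(v^{-1}u)\subset B(v)$, so $u\beta\in vB(v)$, and $u\beta<0$ by Lemma~\ref{signs}(c).
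\end{proof}

\begin{prop}\label{boolean}
Let $v\in NC$.
\begin{enumerate}
\item The map $G\mapsto w=vt_G$ is a bijection from the subsets of $U(v)$ to the $w\in NC$ with $v\ll w$. Its inverse is $G=L(v^{-1}w)$.
\item The map $H\mapsto x=vt_H^{-1}$ is a bijection from the subsets of $R(v)$ to the $x\in NC$ with $x\sqsubset v$. Its inverse is $H=R(x^{-1}v)$.
\end{enumerate}
The corresponding intervals have heights $\#G$ and $\#H$.
\end{prop}

\begin{proof}
Multiplying by the reflections of $G$, or of $H$, in decreasing order gives a saturated chain in $NC$ from $v$ to $w$, or from $x$ to $v$. So $v\ll w$ and $x\sqsubset v$ by Lemma~\ref{types}. Lemma~\ref{krew} gives $G\subset L(t_G)$ and $H\subset R(t_H)$, and these are equalities by Corollary~\ref{rigid}.

For surjectivity we use the following claim. \emph{If $\beta_1,\dots,\beta_k\in\Pi$ and the length decreases at each step of $v,\ vt_{\beta_1},\ \dots,\ vt_{\beta_1}\cdots t_{\beta_k}$, then the span $X$ of the $\beta_i$ is spanned by inversions of $v$.} By induction, $X$ is spanned by $\beta_1$ and by inversions $\beta$ of $vt_{\beta_1}$. For such a $\beta$, put $p=\langle\beta,\beta_1\rangle$, so that $v(\beta-p\beta_1)<0$. If $p\leq0$, the root $\beta-p\beta_1$ is positive and is an inversion of $v$. If $p>0$, then $\beta$ is an inversion of $v$, because $v\beta_1<0$. This proves the claim.

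If $v\ll w$, the claim shows that $\Mov(v^{-1}w)\subset B(v)$ is spanned by a subset $G$ of $U(v)$, so $v^{-1}w=t_G$. If $x\sqsubset v$, it shows that $\Mov(x^{-1}v)\subset\Mov(v)$ is spanned by a subset $H$ of $R(v)$, so $x^{-1}v=t_H$.
\end{proof}

\section{The cluster complex}\label{sec_cluster}

We use the definition of \cite[Section~7]{reading}, as in \cite{BJV}. The almost positive roots are the positive roots and the $-\alpha_i$. Let $\sigma_i$ fix the $-\alpha_j$ for $j\neq i$, and act as $s_i$ on the other almost positive roots. The compatibility relations $\parallel_c$ are the symmetric relations characterized by the following rules:
\begin{itemize}
\item any two negative simple roots are compatible;
\item for $\beta\in\Pi$, one has $-\alpha_i\parallel_c\beta$ if and only if $[\beta]_i=0$;
\item if a reduced word for $c$ begins with $s_i$, then $\beta\parallel_c\gamma$ if and only if $\sigma_i\beta\parallel_{s_ics_i}\sigma_i\gamma$.
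\end{itemize}
The faces of the \emph{cluster complex} $\Upsilon$ are the sets of pairwise compatible almost positive roots. The \emph{clusters} are the maximal faces, and $\Upsilon^+$ consists of the faces contained in $\Pi$.

\begin{prop}\label{compat}
The faces of $\Upsilon^+$ are the rigid sets.
\end{prop}

\begin{proof}
Let $\beta\prec\gamma$ and $m=m(\beta)$. Using the third rule $m$ times, $\beta\parallel_c\gamma$ is equivalent to $-\alpha_m\parallel_{c_m}g_m\gamma$, hence to $[g_m\gamma]_m=0$. By \eqref{rotate} this means $E(\gamma,\beta)=0$, which by Lemma~\ref{order} means that $\{\beta,\gamma\}$ is rigid.
\end{proof}

Let $(\gamma_1,\dots,\gamma_k)$ be any triangular ordering of $F\in\Upsilon^+$. Put $u_i=t_{\gamma_1}\cdots t_{\gamma_i}$ and $\gamma_i^*=u_{i-1}\gamma_i$. By \eqref{two}, $E(\gamma_i^*,\gamma_j)$ equals $-E(\gamma_j,\gamma_i)$ for $j<i$, and $E(\gamma_i,\gamma_j)$ for $j\geq i$. So it is $1$ for $j=i$ and $0$ otherwise: the $\gamma_i^*$ form the basis dual to $F$ in the span of $F$. Consequently the set
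\[
  F_\sqsubset=\{\gamma\in F:\gamma^*>0\}=\{\gamma_i:u_{i-1}\lessdot u_i\text{ is of type}\sqsubset\}
\]
does not depend on the ordering. Its cardinality is the statistic $\sqr(F)$ of \cite{BJV}.

\section{The bijections between intervals and faces}\label{sec_bij}

\subsection{A partition of the cluster complex}

\begin{theo}\label{partition}
Each $C(v)$ is a face of $\Upsilon$. For every face $F$ of $\Upsilon$, there is exactly one $v\in NC$ such that $R(v)\subset F\subset C(v)$. If $F\in\Upsilon^+$, then $R(v)=F_\sqsubset$.
\end{theo}

\begin{proof}
The set $C(v)$ is a face by Corollary~\ref{rigid}, Proposition~\ref{compat} and the remark on supports of inversions in Section~\ref{sec_basic}. Suppose first that $F\in\Upsilon^+$. The condition then reads $R(v)\subset F\subset D(v)$.

\emph{Uniqueness.} List $R(v)$ and then $F\cap U(v)$, each in decreasing order. This is a triangular ordering of $F$, and Lemma~\ref{types} shows that $F_\sqsubset=R(v)$. So $F$ determines $v=t_{R(v)}$.

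\emph{Existence.} We use induction on $\#F$, taking $v=1$ for the empty face. Let $\varepsilon$ be the smallest root of $F$, let $F'=F\setminus\{\varepsilon\}$, and let $v$ satisfy $R(v)\subset F'\subset D(v)$. We have $E(F',\varepsilon)=0$ and $R(v)$ spans $\Mov(v)$, so $\varepsilon\in B(v)$. If $v\varepsilon<0$, then $\varepsilon\in U(v)$ and the same $v$ works for $F$.

If $v\varepsilon>0$, take $v'=vt_\varepsilon\in NC$. All the roots of $F$ are inversions of $v'$. Indeed $v'\varepsilon=-v\varepsilon$, and for $\gamma\in F'$ we have $\langle\gamma,\varepsilon\rangle\geq0$, so that
\[
  v'\gamma=v\gamma-\langle\gamma,\varepsilon\rangle\,v\varepsilon<0 .
\]
Hence $R(v)\cup\{\varepsilon\}\subset R(v')$, with equality since $\#R(v')=\rk(v)+1$. Any other root $\delta$ of $F$ lies in $U(v)$, and rigidity, \eqref{two} and Lemma~\ref{signs}(c) give
\[
  0\leq E(\varepsilon,\delta)=E(v\varepsilon,\delta)\leq0 .
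\]
Thus $\delta\in B(v')$, so $\delta\in U(v')$, and $R(v')\subset F\subset D(v')$.

For a general face $F$, the only candidate is the element $v$ attached to $F\cap\Pi$. If $-\alpha_i\in F$, then $[\,\cdot\,]_i$ vanishes on $R(v)$, hence on $\Mov(v)$. So $s_i\notin\supp(v)$, and $F\subset C(v)$.
\end{proof}

\subsection{The theorem of Biane and Josuat-Verg\`es}

\begin{theo}\label{main}
Let $W$ be a finite Coxeter group of rank $n$ and $c$ a standard Coxeter element.
\begin{enumerate}
\item The map $v\mapsto C(v)$ is a bijection from $NC$ to the set of clusters. It restricts to a bijection
\[
  \Psi:v\longmapsto R(v)\cup L(K(v))
\]
from the noncrossing partitions with full support to the clusters in $\Upsilon^+$.
\item The map
\[
  (v,w)\longmapsto F=R(v)\cup L(v^{-1}w)
\]
is a bijection from the pairs $v\ll w$ in $NC$ to $\Upsilon^+$. Its inverse is given by $v=t_{F_\sqsubset}$ and $w=t_F$. In particular $\sqr(F)=\rk(v)$ and $\#F=\rk(w)$.
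\item The map
\[
  (x,y)\longmapsto C(v)\setminus\theta_v\big(R(x^{-1}y)\big),\qquad\text{where } v=K^{-1}(y),
\]
is a bijection from the pairs $x\sqsubset y$ in $NC$ to $\Upsilon$. It sends intervals of height $k$ to faces with $n-k$ vertices.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Theorem~\ref{partition}, the $C(v)$ are distinct faces and every face lies in one of them. They all have $n$ elements, so they are the clusters. Moreover $C(v)\subset\Pi$ exactly when $v$ has full support, and then $C(v)=\Psi(v)$ by \eqref{theta}.

(2) By Theorem~\ref{partition}, each positive face is $R(v)\cup G$ for a unique $v\in NC$ and a unique $G\subset U(v)$. By Proposition~\ref{boolean}(1), these data correspond to the pairs $v\ll w$, with $G=L(v^{-1}w)$. We have $R(v)=F_\sqsubset$ and $w=t_{R(v)}t_G=t_F$.

(3) By Theorem~\ref{partition} and \eqref{theta}, each face is $C(v)\setminus\theta_v(H)$ for a unique $v\in NC$ and a unique $H\subset R(y)$, where $y=K(v)$. By Proposition~\ref{boolean}(2), these data correspond to the pairs $x\sqsubset y$, with $H=R(x^{-1}y)$. The height is $\#H$ and the face has $n-\#H$ vertices.
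\end{proof}

The maps in (1) and (2) are those of \cite[Sections~8.1 and~8.2]{BJV}, where they are written $\Psi_{W,c}(v)$ and $\Psi_{\Gamma(w),w}(v)$. Part (3) contains the enumeration of \cite[Section~7.1]{BJV}.

\subsection{\texorpdfstring{The example of $S_3$}{The example of S3}}

Let $c=s_1s_2$ and $\beta=\alpha_1+\alpha_2$, so that $\alpha_1\prec\beta\prec\alpha_2$. The table shows how the eleven faces of the pentagon $\Upsilon$ are distributed.
\[
\begin{array}{c|c|c|c|c}
v&R(v)&U(v)&C(v)&\text{number of faces}\\\hline
1&\varnothing&\varnothing&\{-\alpha_1,-\alpha_2\}&4\\
s_1&\{\alpha_1\}&\varnothing&\{\alpha_1,-\alpha_2\}&2\\
s_2&\{\alpha_2\}&\varnothing&\{\alpha_2,-\alpha_1\}&2\\
t_\beta&\{\beta\}&\{\alpha_1\}&\{\beta,\alpha_1\}&2\\
c&\{\alpha_2,\beta\}&\varnothing&\{\alpha_2,\beta\}&1
\end{array}
\]
The only nontrivial relation for $\ll$ is $t_\beta\ll c$. It corresponds to the face $\{\beta,\alpha_1\}$.

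\section{Chapoton triangles}\label{sec_chapoton}

Let $\mu$ be the M\"obius function of $(NC,\leq)$, and put
\begin{align*}
  \mathbf F(x,y)&=\sum_{F\in\Upsilon}x^{\#(F\setminus\Pi)}y^{\#(F\cap\Pi)},\\
  \mathbf I(x,y)&=\sum_{v\ll w}x^{\rk(v)}y^{\rk(w)-\rk(v)},\\
  \mathbf M(x,y)&=\sum_{v\leq w}\mu(v,w)\,x^{\rk(v)}(-y)^{\rk(w)-\rk(v)},
\end{align*}
where $v,w$ run over $NC$. In \cite[Section~7.2]{BJV}, the relation between $\mathbf I$ and $\mathbf M$ is deduced from the $F=M$ identity, conjectured by Chapoton \cite{chapoton} and proved by Athanasiadis \cite{athanasiadis}. Both follow from the previous sections. We do not consider the $H$-triangle, which involves nonnesting partitions.

\begin{coro}
We have $\mathbf M(x,y)=\mathbf I(x+y,y)$ and
\[
  \mathbf F(x,y)=(1+x)^n\,\mathbf I\Big(\frac{y}{1+x},\frac{y-x}{1+x}\Big)=(1+x)^n\,\mathbf M\Big(\frac{x}{1+x},\frac{y-x}{1+x}\Big).
\]
\end{coro}

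\begin{proof}
Let $v\leq z$ in $NC$. By Proposition~\ref{boolean}(1), the $w$ with $v\ll w\leq z$ correspond to the subsets of $U(v)\cap\Mov(z)$. By Lemma~\ref{krew}, this set is empty if and only if $R(v^{-1}z)\subset R(z)$, which by Proposition~\ref{boolean}(2) means $v\sqsubset z$. Hence, for a variable $a$,
\[
  \sum_{w\leq z}\ \sum_{v\ll w}(-1)^{\rk(w)-\rk(v)}(a-1)^{\rk(v)}=\sum_{v\sqsubset z}(a-1)^{\rk(v)}=a^{\rk(z)},
\]
the last step being the binomial theorem. M\"obius inversion gives, for every $w\in NC$,
\[
  \sum_{v\ll w}(-1)^{\rk(w)-\rk(v)}(a-1)^{\rk(v)}=\sum_{v\leq w}\mu(v,w)\,a^{\rk(v)}.
\]
Put $a=-x/y$, multiply by $(-y)^{\rk(w)}$ and sum over $w$ to get the first identity. The second follows from it and from the formulas
\begin{align*}
  \mathbf I(x,y)&=\sum_{v\in NC}x^{\rk(v)}(1+y)^{\#U(v)},\\
  \mathbf F(x,y)&=\sum_{v\in NC}y^{\rk(v)}(1+y)^{\#U(v)}(1+x)^{n-\rk(v)-\#U(v)},
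\end{align*}
which are given by Proposition~\ref{boolean}(1) and Theorem~\ref{partition}.
\end{proof}

\end{document}
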